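# Spin chains with perfect state transfer have incommensurate couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that an $XX$ spin chain with $n\ge4$ sites and perfect state transfer between its ends must have two couplings whose ratio is irrational. This holds for all magnetic fields and all transfer times. The rational weights conjecture of Kirkland, McLaren, Pereira, Plosker and Zhang follows for every length. The obstruction is 2-adic. The chain is compared with a family of Jacobi polynomials, and the ratio of the two sequences of Hankel determinants is extended to a 2-adic analytic function of their size. Commensurate couplings would force this function to have more zeros than its growth and the anisotropy of a sum of four squares allow.

## 1. Introduction

A spin chain can carry a qubit from one end to the other under its own dynamics [1]. When it does so with probability one, one speaks of perfect state transfer (PST). Uniform chains have PST for two and three sites only, while the couplings $\sqrt{k(n-k)}$ give PST for any number $n$ of sites [2]. Magnetic fields do not help uniform chains with $n\ge4$ [3]. It is then natural to ask whether PST can be achieved with couplings that are integer multiples of a common unit.

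Kirkland, McLaren, Pereira, Plosker and Zhang [4] conjectured that a weighted path on at least four vertices, with or without loops, must have an irrational weight if it has PST between its ends at time $\pi$. They proved this for $n=4$ and for $n\equiv3,5\pmod 8$ by examining the central couplings. These appear to be the only cases in the literature. We shall prove the conjecture in the following stronger form.

**Theorem.** *Let an $XX$ chain with $n\ge4$ sites, positive couplings $J_1,\dots,J_{n-1}$ and arbitrary real magnetic fields have PST between its ends at some time. Then at least one of the rational numbers $J_k^2/J_l^2$ is not a square in the 2-adic field $\mathbb Q_2$. In particular, two of the couplings have an irrational ratio.*

The uniform chains with two and three sites show that the restriction on $n$ is needed. Divisibility by powers of 2 has served before to exclude PST, notably for Laplacian Hamiltonians [4, 5]. Congruences will suffice here when $32\nmid n$. The remaining lengths will be treated with 2-adic analysis.

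The paper is organized as follows. In Section 2, we recall the conditions for PST and express the problem in terms of Hankel determinants. Section 3 deals with the lengths not divisible by 32. In Section 4, the normalized Hankel determinants are interpolated by an even function $\tau(j)$. It is shown in Section 5 that, in a counterexample, $\tau$ would be highly divisible by 2 at all odd integers. The consequences for the first moments are drawn in Section 6, which settles the lengths not divisible by 256. The multiples of 256 are treated in Section 7.

## 2. Perfect state transfer and Hankel determinants

We consider the Hamiltonians
$$H=\frac12\sum_{k=1}^{n-1}J_k(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1})+\frac12\sum_{k=1}^nB_k(\sigma_k^z+1).$$
On one-excitation states, $H$ acts as the Jacobi matrix $J$ with diagonal entries $B_k$ and off-diagonal entries $J_k$. There is PST at time $T$ if $e^{-iTJ}|1\rangle=e^{i\phi}|n\rangle$. It is known that $J$ then commutes with the reflection $\mathsf R$ of the chain and that $e^{-iTJ}=e^{i\phi}\mathsf R$; see [6, 7] and [8, Section 3].

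After rescaling $J$ and adding a constant, the eigenvalues are thus nonnegative integers. The restrictions $J_\pm$ of $J$ to the eigenspaces $\mathsf R=\pm1$ have spectra of opposite parities, and we may choose which one is even. These restrictions are Jacobi matrices [9, 4]:

- For $n=2m+1$, the couplings of $J_+$, read from the centre, are $\sqrt2J_m,J_{m-1},\dots,J_1$. Deleting the central site gives $J_-$.
- For $n=2m$, both have couplings $J_{m-1},\dots,J_1$, and $J_+-J_-=2J_m|c\rangle\langle c|$, where $c$ is the site next to the centre.

The Hankel determinants used below have integer entries and show that all $J_k^2$ are rational in this normalization. **We assume from now on that $n\geq4$ and that all $J_k^2$ lie in one square class of $\mathbb Q_2^\times$.** We shall derive a contradiction.

Write $v$ for the 2-adic valuation, extended to an algebraic closure, and put $|x|=2^{-v(x)}$ and $x^+=\max(x,0)$. Let $\sigma(a)$ be the sum of the binary digits of $a$. Then
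$$v(a!)=a-\sigma(a),\qquad v\tbinom{2a}a=\sigma(a),\qquad v(a+b+1)\le\sigma(a)+\sigma(b).\tag{2.1}$$

Let $n=2m$ and take the spectrum of $J_+$ to be even. Put
$$f(x)=\frac{\det(x-J_-)}{\det(x-J_+)}=1+2J_m\langle c|(x-J_+)^{-1}|c\rangle=1+\sum_{l\ge1}h_lx^{-l}.$$
The $h_l$ are integers. Since $h_1=2J_m$, all $J_k^2$ are squares in $\mathbb Q_2$. Let $[x^{-1}]$ denote the coefficient of $x^{-1}$ in the expansion at infinity, and let $(\cdot)_+$ denote the polynomial part. Define
$$L(p)=[x^{-1}]fp,\qquad D_j=\det(h_{i+l+1})_{0\le i,l<j}.$$
The monic orthogonal polynomial of degree $j$ for $L$ has squared norm $D_{j+1}/D_j=h_1J_{m-1}^2\cdots J_{m-j}^2$. Hence
$$D_{j+1}/D_j\in h_1\mathbb Q_2^{\times2},\qquad 0\le j<m.\tag{2.2}$$
In particular, $D_j$ is a square for even $j\le m$.

Let $\mathcal P_j$ be the space of polynomials over $\mathbb Q_2$ of degree less than $j$. For $j+4\le m$, the form $L(p^2)$ on the orthogonal complement of $\mathcal P_j$ in $\mathcal P_{j+4}$ is $h_1$ times a sum of four squares. It is therefore anisotropic. By Hensel's lemma, $\|p\|=|L(p^2)|^{1/2}$ then satisfies
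$$|L(pq)|\le2\|p\|\,\|q\|,\qquad \|p+q\|\le\max(\|p\|,\|q\|)\tag{2.3}$$
on this complement. Suppose that nonzero vectors $w_0,\dots,w_3$ in it obey $L(w_1^2)=L(w_0w_2)$ and $L(w_2^2)=L(w_1w_3)$. Two applications of (2.3) give
$$\|w_1\|\le2\lambda\|w_0\|,\qquad\|w_2\|\le2\lambda^2\|w_0\|,\qquad\text{where }\lambda^3=\|w_3\|/\|w_0\|.\tag{2.4}$$

We shall also use two standard facts [10]. Call a symmetric matrix over $\mathbb Z_2$ of size $2k$ *even unimodular* if it has even diagonal and odd determinant. Its determinant is $(-1)^k(1+4\,\mathrm{Arf})$ modulo 8, where Arf is the Arf invariant of half the quadratic form modulo 2. For $k\ge2$ the form is isotropic.

## 3. Obstructions from congruences

Throughout this section $t=1/x$.

### 3.1. Chains of odd length

Let $n=2m+1$ and let $q$ represent the square class of the $J_k^2$. Write
$$\frac{\det(x-J_-)}{\det(x-J_+)}=t\sum_{l\ge0}\mu_lt^l,\qquad H_d=\det(\mu_{i+l})_{0\le i,l<d}.$$
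The $\mu_l$ are the moments of $J_+$ at the central site. So $H_d$ has square class $2^{d-1}q^{d(d-1)/2}$ for $1\le d\le m+1$. It follows that $v(H_d)$ is odd if $4\mid d$, and that $v(H_2H_d)$ is odd if $d\equiv3\pmod4$.

Choose the parities so that the block of even order has odd spectrum. Then $\sum\mu_lt^l\equiv(1-t)^e\pmod2$, where $e$ is the even one of $m$ and $-m-1$.

If $4\mid e$, put $d=2^{v(e)}\le m+1$. The series is $1+t^d$ modulo $(2,t^{2d})$. Thus $H_d$ reduces to the determinant of a permutation matrix and is odd, a contradiction.

Otherwise $4\mid e+2$, and $e+2\ne0$ since $n\ge5$. Put $d=2^{v(e+2)}\le m+2$. The series is $(1+t^d)/(1-t^2)$ modulo $(2,t^{2d})$, so $H_2$ is odd. In $H_{d-1}$, subtract from each row $i\ge2$ the original row $i-2$. Modulo 2, these rows now vanish in the first two columns and form an antitriangular block with antidiagonal entries 1. Hence $H_{d-1}$ is odd as well, which is again impossible.

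### 3.2. Chains of even length

For the rest of the paper,
$$n=2m,\qquad r=v(m),\qquad N=2^r.$$
Let the eigenvalues be $2\alpha_i$ and $1+2\alpha_i'$, for $1\le i\le m$. We have
$$f=f_0\Phi,\qquad f_0=(1-1/x)^m,\qquad\Phi=G_0G_1,$$
$$G_0=\prod_i\Big(1-\frac{2\alpha_i}x\Big)^{-1},\qquad G_1=\prod_i\Big(1+\frac{2\alpha'_i}{1-x}\Big).$$
Let $\varepsilon,\varepsilon'\in\{0,1\}$ be the parities of $\sum\alpha_i$ and $\sum\alpha_i'$, and put $z=x(x-1)$. The coefficients of $x^{-l}$ in $G_0$ and of $(1-x)^{-l}$ in $G_1$ are divisible by $2^l$. Partial fractions therefore give
$$\Phi\equiv1+\frac{2\varepsilon}x+\frac{2\varepsilon'}{x-1}\pmod4,\qquad z^2\Phi\equiv(z^2\Phi)_+\pmod 8.\tag{3.1}$$
If $\varepsilon=\varepsilon'=0$, the coefficients with odd $l$ are divisible by $2^{l+1}$, and the second congruence holds modulo 16.

**i. $r=0$.** The series $1/f$ is attached to $J_-$ in the same way as $f$ is to $J_+$, and it also satisfies (2.2). Replacing $f$ by $1/f$ if necessary, the exponent of $1-t$ becomes $m'=\pm m\equiv1\pmod4$, with $m'\ne1$. Put $2d=2^{v(m'-1)}$, so that $d$ is even and $d\le m$. Modulo $(4,t^{2d})$,
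$$f\equiv(1-t)(1+2t^d)+2\varepsilon t(1-t)+2\varepsilon't.$$
Thus $h_1$ is odd. Its Schur complement in $D_d$ is twice a matrix which, modulo 2, is antitriangular with antidiagonal entries 1. So $v(D_d)=d-1$, and $D_d$ is not a square.

**ii. $r=1,2$.** For every $r\ge1$ we have $f\equiv1+t^N$ modulo $(2,t^{2N})$, so the matrix of $D_N$ is even unimodular. For $r=1$ this gives $D_2\equiv-1\pmod4$. For $r=2$ it makes $\mathcal P_4$ isotropic. Both are excluded.

For larger $r$ we compute the Arf invariant. By (3.1), the odd part of $f$ is congruent to $2(1+t^N)\big(\varepsilon t+\varepsilon't/(1-t^2)\big)$ modulo $(4,t^{2N})$. The pairs $x^i,x^{N-1-i}$ form a symplectic basis modulo 2, whence
$$\mathrm{Arf}\equiv\sum_{l<N,\ l\text{ odd}}\frac{h_l}2\,\frac{h_{2N-l}}2\equiv\varepsilon\varepsilon'.$$
Since $D_N$ is a square,
$$\varepsilon\varepsilon'=0.\tag{3.2}$$

**iii. $r=3$.** Let $L_0(p)=[x^{-1}]f_0p$. Then
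$$L(p)=[x^{-1}]\Phi p+L_0\big((\Phi p)_+\big),\qquad v\big(L_0(x^{l-1})\big)=v\tbinom ml=r-v(l)\quad(l\le N).\tag{3.3}$$
Take $p=z^2(y_1+y_2x)^2$ with $y_1,y_2\in\mathbb Z_2$. The first term in (3.3) vanishes modulo $8=2^r$. Using (3.1) in the second, one finds, coefficient by coefficient,
$$2^{1-r}L(p)\equiv(1+\varepsilon+\varepsilon')y_1^2+y_1y_2+\varepsilon y_2^2\pmod2.\tag{3.4}$$
By (3.2), this nondegenerate form has a nontrivial zero, which lifts to $\mathbb Z_2$. So $\mathcal P_4$ is isotropic, a contradiction.

The same computation excludes $r=4$ when $\varepsilon=\varepsilon'=0$. We suppose henceforth that $r\ge4$.

## 4. Jacobi polynomials and the interpolation of Hankel determinants

### 4.1. The comparison model

The diagonal Padé approximants of $f_0$ are classical and are given by Jacobi polynomials [11]. For $i<m$, put
$$F_i^\pm(x)={}_2F_1(-i,i+1;1\pm m;x),\qquad c_i^\pm=(-1)^i\frac{(1\pm m)_i\,i!}{(2i)!},\qquad\eta_i=-\frac{m\,c_i^-c_i^+}{2i+1}.$$
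The monic polynomials $P_i=c_i^-F_i^-$ and $Q_i=c_i^+F_i^+$ satisfy
$$f_0P_i-Q_i=\eta_ix^{-i-1}+O(x^{-i-2}),\qquad Q_i(x)=(-1)^iP_i(1-x).$$
In particular $L_0(P_iP_l)=\eta_i\delta_{il}$. For $i\ge1$, both families obey the monic three-term recurrence with diagonal coefficient $1/2$ and subdiagonal coefficient
$$\frac{\eta_i}{\eta_{i-1}}=\frac{i^2-m^2}{4(4i^2-1)}.\tag{4.1}$$

For $a<N$, the numbers $u_a^\pm=a!/(1\pm m)_a$ are 2-adic units. We set $u_a^\pm=1$ for $a\ge N$. For $i<N$,
$$[x^a]F_i^\pm=(-1)^au_a^\pm X_a(i),\qquad X_a(i)=\binom{2a}a\binom{i+a}{2a},\qquad v(c_i^\pm)=-\sigma(i).\tag{4.2}$$
Our main object will be
$$\tau(j)=\frac{D_j}{\eta_0\cdots\eta_{j-1}},\qquad0\le j<N.$$

### 4.2. A determinant formula

For a series $\Psi=1+O(1/x)$, introduce the bilinear form
$$S_\Psi(p,q)=[x^{-1}]\,\Psi\,(p/\Psi)_+\,q.$$
The polynomials $p_i=(P_i/\Phi)_+$ are monic and satisfy $(\Phi p_i)_+=P_i$. Writing $f_0P_l=Q_l+O(1/x)$, one obtains
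$$L(p_iP_l)=\eta_i\delta_{il}+S_\Phi(P_i,Q_l).\tag{4.3}$$
The leading minor of size $j$ of this matrix is $D_j$.

We shall use the local coordinates $x$ at 0 and $1-x$ at 1. An *index* is an exponent $a\ge0$ together with one of these two points. Let $S$ be the block diagonal matrix with entries $S_{G_0}(x^a,x^b)$ and $S_{G_1}((1-x)^a,(1-x)^b)$. Each entry is an integer polynomial in the coefficients of $G_0$ or $G_1$. It is homogeneous of weight $a+b+1$ when the $l$th coefficient is given weight $l$. Therefore
$$v(S_{ab})\ge a+b+1.\tag{4.4}$$

Next put
$$Y_a=\frac1{a!^2}\prod_{c=1}^a(j^2-c^2),\qquad Z_a=\frac1{a!^2}\prod_{c=0}^{a-1}(j^2-c^2),$$
$$\sum_{a,b}R^\pm_{ab}x^ay^b=\frac1{1-x-y}\sum_{a,b}(-1)^{a+b}u_a^\pm u_b^\pm Z_aZ_b\Big(1-\frac{ab}{j^2}\Big)x^ay^b.\tag{4.5}$$
Define a matrix $K(j)$ of polynomials in $j$ by
$$K_{ab}=\begin{cases}(-1)^{a+b}u_a^\mp u_b^\pm\,\dfrac{j^2Y_aY_b}{a+b+1}&\text{for indices at the same point},\\[2mm](j\mp m)R^\mp_{ab}&\text{for indices at different points}.\end{cases}\tag{4.6}$$
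The upper signs apply when the row index is at 0. We call the two kinds of entries *pure* and *mixed*. We shall show that
$$\tau(j)=\frac{\Delta(j)}{\Delta(0)},\qquad\Delta(j)=\sum_{I,I'}(-m)^{-\#I}\det S_{II'}\det K_{II'}(j),\tag{4.7}$$
where $I,I'$ run over finite sets of indices of equal size. This is a confluent version of the formulas for averages of ratios of characteristic polynomials [12, 13]. Here is a direct derivation.

By (4.4), the series converges uniformly when $\Phi$ varies with $m$ zeros and $m$ poles in each of $2\mathbb Z_2$ and $1+2\mathbb Z_2$. By continuity, we may suppose that these zeros $\xi$ and poles $\zeta$ are all distinct. Taking residues gives
$$S_\Phi(p,q)=\sum_{\xi,\zeta}p(\xi)\,\frac{\operatorname{Res}_\xi\Phi^{-1}\ \operatorname{Res}_\zeta\Phi}{\xi-\zeta}\,q(\zeta).$$
The middle factor is the inverse of the Cauchy matrix $C=\big(1/(\zeta-\xi)\big)$. Hence (4.3) yields $\tau(j)=\det\Omega_j/\det C$, where
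$$\Omega_j(\xi,\zeta)=\frac1{\zeta-\xi}+\sum_{i<j}\frac{P_i(\xi)Q_i(\zeta)}{\eta_i}=\frac{P_j(\xi)Q_{j-1}(\zeta)-P_{j-1}(\xi)Q_j(\zeta)}{\eta_{j-1}(\xi-\zeta)}.\tag{4.8}$$
The second form, valid for $j\ge1$, follows from the recurrence.

Split the matrices into blocks according to parity, and multiply $\Omega_j$ and $C=\Omega_0$ by the inverse of the block diagonal part of $C$. That inverse represents $S_{G_0}\oplus S_{G_1}$.

In the diagonal blocks, use the first form in (4.8). The coefficients of the sum are $-1/m$ times the pure entries, because
$$\sum_{i<j}(2i+1)X_a(i)X_b(i)=\frac{j^2Y_aY_b}{a+b+1}.$$
This identity telescopes, since $jY_a(j)=(j-a)X_a(j)$ and $(j+1)Y_a(j+1)=(j+1+a)X_a(j)$.

In the off-diagonal blocks, use the second form. In local coordinates $x,y$ it equals
$$(-1)^j\,\frac{c^\mp_{j-1}}{c^\pm_{j-1}}\ \frac{j\mp m}m\ \frac{F_j^\mp(x)F_{j-1}^\mp(y)+F_{j-1}^\mp(x)F_j^\mp(y)}{2(1-x-y)}.$$
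We have $X_a(j)=Z_a(1+a/j)$ and $X_a(j-1)=Z_a(1-a/j)$. The coefficients are therefore $-1/m$ times the mixed entries, up to two reciprocal scalars which do not affect the determinant. For $j=0$, the mixed entries give $-m/(\zeta-\xi)$ directly. The Cauchy–Binet formula now proves (4.7).

Note that $\Delta(0)$ is a unit, since $K(0)/m$ is integral and $S$ is even.

### 4.3. Analytic continuation

Formula (4.7) defines $\tau(j)$ wherever the series converges. As $S$ is block diagonal, each term contains as many factors $j-m$ as factors $j+m$. Hence
$$\tau(-j)=\tau(j),\qquad\tau(0)=1.$$

For a power series converging on a closed disc, let $\operatorname{val}$ denote its Gauss valuation, that is, the least valuation of its values on the disc. Suppose that on some disc
$$v(S_{ab})\ge\omega'(a)+\omega'(b),\qquad\operatorname{val}K_{ab}\ge\omega''(a)+\omega''(b),$$
and that $\omega=\omega'+\omega''$ tends to infinity. Expanding the minors shows that $\tau$ is analytic on the disc, with
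$$\operatorname{val}\tau\ge-\sum_{\text{indices}}(r-2\omega)^+.\tag{4.9}$$

## 5. Hankel determinants of odd size

In this section $s=1/5$, and we work on the disc $v(j-1)\ge1+s$.

### 5.1. The growth of $\tau$

On this disc, $\operatorname{val}(j^2-c^2)$ is 0 for even $c$ and $2+s$ for odd $c$. Let $\bar a\in\{0,1\}$ be the parity of $a$. Then
$$y_a:=\operatorname{val}(2^aY_a)=2\sigma(a)+\bar a+s\lceil a/2\rceil,\qquad\operatorname{val}(2^aZ_a)=2\sigma(a)-\bar a+s\lfloor a/2\rfloor.$$
Replace $S_{ab}$ by $2^{-a-b}S_{ab}$, which is even, and $K_{ab}$ by $\widehat K_{ab}=2^{a+b}K_{ab}$. This leaves $\Delta$ unchanged. Put
$$\varphi(0)=0,\qquad\varphi(2)=2,\qquad\varphi(a)=\sigma(a)+1-\bar a+s\lceil a/2\rceil\quad\text{otherwise}.$$
We claim that
$$\operatorname{val}\widehat K_{ab}\ge\varphi(a)+\varphi(b).\tag{5.1}$$

Consider first a pure entry. The difference $y_a-\varphi(a)$ is nonnegative. It equals $\sigma(a)+1$ for odd $a$ and is at least $\sigma(a)-1$ for even $a$. The denominator $a+b+1$ is even only when $a$ and $b$ have opposite parities, so (5.1) follows from (2.1).

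For the mixed entries, let $\varphi_0$ agree with $\varphi$ except that $\varphi_0(1)=1$. One has $\operatorname{val}(2^aZ_a)\ge\varphi_0(a)$ and $\varphi_0(a+1)\le\varphi_0(a)+1$. Hence (4.5) gives $\operatorname{val}\widehat K_{ab}\ge\varphi_0(a)+\varphi_0(b)$, which is (5.1) unless an exponent equals 1.

Let $R^0$ be defined by (4.5) with all $u_a^\pm$ replaced by 1. Since $u_a^\pm-1$ and $m$ are even,
$$\operatorname{val}\big(\widehat K_{ab}-2^{a+b}jR^0_{ab}\big)\ge\varphi_0(a)+\varphi_0(b)+1.\tag{5.2}$$
Multiplying (4.5) by $1-x-y$ and using induction on $b$, one finds
$$R^0_{0b}=(-1)^bY_b,\qquad R^0_{1b}=(-1)^{b+1}(j^2-1-b)Y_b.\tag{5.3}$$
Thus $\operatorname{val}(2^{1+b}R^0_{1b})\ge2+\varphi(b)$ for both parities of $b$. As $R^0$ is symmetric, this and (5.2) complete the proof of (5.1).

A further gain is available at the exponent 0. Subtract the row of exponent 0 at the point 0 from the row of exponent 0 at the point 1, and do the same with the columns. The compensating operations on $S$ preserve $\Delta$ and keep $S$ even. The modified index can then be given the weight 1 in (5.1). To see this, consider its entry against an index of exponent $b$.

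- For $b\ge2$, by (5.2) and (5.3) the entry is $\pm2^bY_b\big(j-j^2/(b+1)\big)$, up to terms of valuation at least $\varphi(b)+1$. If $b$ is even, the last factor has valuation at least 1. If $b$ is odd, then $y_b-v(b+1)\ge\varphi(b)+1$.
- For $b=1$, the pure entry has valuation $2+s=1+\varphi(1)$. The mixed entry $2(j\mp m)(1-u_1^\mp j^2)$ has larger valuation.
- For $b=0$, the entries are $j\mp m-j^2$, of valuation at least 1. The new diagonal entry is $2j(j-1)$, of valuation at least 2.

Applying (4.9) with $\omega'=1/2$, we arrive at
$$\operatorname{val}\tau\ge-U,\qquad U=(r-1)+(r-3)+2\sum_{a\ge1}\big(r-1-2\varphi(a)\big)^+.\tag{5.4}$$

### 5.2. The zeros of $\tau$

Let $\mathcal G=4^{\mathbb Z}(1+4\mathbb Z_2)$. This group contains all nonzero squares, but not $-1$. For even $i$ with $0<i<N$, the ratio (4.1) is
$$-\Big(\frac i2\Big)^2\,\frac{1-m^2/i^2}{1-4i^2}\in-\mathcal G.$$
By (2.2), it follows that $\tau(i+1)/\tau(i-1)\in-\mathcal G$. Since $\tau$ is even, we obtain for $j\equiv1\pmod4$
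$$\tau(j)\in\tau(1)\mathcal G\quad(0<j<N),\qquad\tau(j)\in-\tau(1)\mathcal G\quad(-N<j<0).\tag{5.5}$$

Take one of the $N/8$ integers $j_0\equiv1\pmod4$ with $0<j_0<N/2$. Let $\mathbb D$ be the disc $v(j-j_0)\ge r-1$. By the Weierstrass preparation theorem [14], $\tau$ is a polynomial times a unit on the disc $v(j-1)\ge1+s$.

If $\tau$ had no zero in $\mathbb D$, each factor would contribute to $\tau(j_0)/\tau(j_0-N)$ a number at distance less than $1/2$ from 1. This ratio lies in $\mathbb Q_2$, so it would lie in $1+4\mathbb Z_2$, contrary to (5.5).

If $\tau$ had exactly one zero $\xi$ in $\mathbb D$, then $\xi\in\mathbb Q_2$. At $j=j_0-N,\ j_0-N/2,\ j_0,\ j_0+N/2$, the quantity $2(j-\xi)/N$ would take four consecutive values in $\mathbb Z_2$. The valuations 0 and 1 would both occur among them. But by (5.5), the four numbers $v(\tau(j))$ have the same parity.

Each of these $N/8$ disjoint discs therefore contains at least two zeros, counted with multiplicity. For any integer $j\equiv1\pmod4$, it follows that
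$$v(\tau(j))-\operatorname{val}\tau=\sum_{\tau(\xi)=0}\big(v(j-\xi)-\tfrac65\big)\ge2\sum_{j_0}\big(\min(v(j-j_0),r-1)-\tfrac65\big)=\frac{9N}{20}-2,$$
the first sum being over the zeros in the large disc. Together with (5.4) and evenness, this proves
$$v(\tau(j))\ge V:=\Big\lceil\frac{9N}{20}-2-U\Big\rceil\qquad\text{for all odd }j.\tag{5.6}$$

The only $a\ge1$ with $\varphi(a)<4$ are the following.

| $a$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 16 | 17 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\varphi(a)$ | 1.2 | 2 | 2.4 | 2.4 | 2.6 | 3.6 | 3.8 | 2.8 | 3 | 3.6 | 3.8 |

They give these values of $U$ and $V$.

| $r$ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| $U$ | 5.2 | 9.2 | 16 | 28.4 | 44.4 | 65.2 |
| $V$ | 0 | 4 | 11 | 28 | 69 | 164 |

For $r\ge10$, the bound $\varphi(a)\ge2+a/10$, valid for $a\ge3$, gives $U\le6r-20+5(r-5)^2$. Consequently
$$V\ge9(r-5)^2\qquad(r\ge9).\tag{5.7}$$

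## 6. The first moments

Put $\nu_l=v(h_l)$. Since $\tau(1)=-h_1/m$ and $v(\eta_0\cdots\eta_6)=7r-18$, estimate (5.6) gives
$$\nu_1\ge r+V,\qquad v(D_7)\ge7r-18+V.\tag{6.1}$$
Now $h_1\equiv2(\varepsilon+\varepsilon')\pmod4$, so (3.2) forces $\varepsilon=\varepsilon'=0$. By the remark following (3.4), *the case $r=4$ is excluded*.

Let $r\ge5$. From (3.1) and (3.3),
$$L(z^2x^i)\equiv L_0(z^2x^i)\pmod{16},\qquad0\le i\le10.\tag{6.2}$$
Thus $\|z\|,\|xz\|\le1/4$ in $\mathcal P_4$. We also have $\|1\|<1/8$ and
$$\|x\|^2=|L(z+x)|\le2\|1\|\max(\|z\|,\|x\|),$$
so $\|x\|\le1/4$. Since $x^3=xz+z+x$, it follows that $\nu_7\ge4$. Applying (2.3) and (2.4) to $w_i=x^i$ gives
$$\nu_l\ge\frac{(7-l)\nu_1+(l-1)\nu_7}6-2,\qquad1\le l\le7.\tag{6.3}$$
In particular $\nu_1,\dots,\nu_4\ge4$. The left side of (6.2) is $h_{i+5}-2h_{i+4}+h_{i+3}$, so induction yields
$$\nu_l\ge\min(4,r-3),\qquad l\le15.\tag{6.4}$$

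We shall also use the signed sums $\mu(g)=\sum_\kappa(-1)^\kappa g(\kappa)$ over the eigenvalues $\kappa$ of $J$. The numbers $\pi_l=\mu(x^l)$ obey Newton's identities
$$lh_l=\pi_l+\sum_{0<i<l}\pi_ih_{l-i}.\tag{6.5}$$

**i. $r=5$.** Here $\nu_1\ge9$, and (6.3) gives $\nu_2\ge7$, $\nu_3\ge6$, $\nu_4\ge5$ and $\nu_5\ge4$. Then (6.2) with $i=1$ gives $\nu_6=3$. Consider the matrix
$$\big(2^{\lfloor i/2\rfloor+\lfloor l/2\rfloor-5}\,h_{i+l+1}\big)_{0\le i,l\le5}.$$
By these bounds and (6.4), it is integral with even diagonal. Modulo 2, the block with $i$ and $l$ even vanishes, and the block with $i$ even and $l$ odd is antitriangular with antidiagonal entries 1. The matrix is thus even unimodular, and its determinant $2^{-18}D_6$ is $-1$ modulo 4. So $D_6$ is not a square, and this case is excluded.

**ii. $r=6$.** Here $\nu_1\ge17$, and $\nu_2,\dots,\nu_6$ are at least $13,11,9,7,5$. By (6.2) with $i=3$, we have $\nu_8=3$. The polynomial
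$$x(x-1)\cdots(x-7)=x^8-28x^7+322x^6-\cdots$$
takes values divisible by $2^7$ at integers. Applying $\mu$ and (6.5) gives $8h_8-196h_7\equiv0\pmod{2^7}$. Hence $\nu_7=4$.

For $l\le13$, the numbers $2^{l-11}h_l$ are now integers. They are odd for $l=7,8$, and even for $l\le5$ and for $l\ge9$. Reverse the columns of their $7\times7$ Hankel matrix. Modulo 2, the result is a tridiagonal Toeplitz matrix with diagonal 1. It is either triangular or has all three diagonals equal to 1, and in both cases its determinant is odd. Therefore $v(D_7)=28$, whereas (6.1) requires $v(D_7)\ge35$. This case is excluded too.

**iii. $r\ge7$.** In this case the first moments will provide a better bound on $S$.

We have $\nu_1\ge35$. Suppose that $\nu_7\le6$. Then (6.3) and (6.4) give $\nu_{7-i}>\nu_7+2i$ and $\nu_{7+i}\ge\nu_7-2i$ for $1\le i\le6$. The antidiagonal term of $D_7$ then has strictly least valuation, so $v(D_7)=7\nu_7\le42$. This contradicts (6.1).

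Hence $\nu_7\ge7$, and $\nu_l\ge10$ for $l\le6$ by (6.3). In view of (6.5), the integers $M_l=\mu\big(\binom xl\big)$ satisfy
$$16\mid M_l\quad(0\le l\le6),\qquad8\mid M_7.\tag{6.6}$$

For $k\ge1$, let $g$ be the function equal to $(x/2)^k$ at even integers and to 0 at odd integers. Let $\partial$ be the forward difference. Newton interpolation gives the finite sum
$$\sum_i\alpha_i^k=\mu(g)=\sum_lM_l\,\partial^lg(0).$$
Let $\mathsf d$ be the forward difference of step 2. According to the parity of the starting point, $\partial^8g$ is a value at an even integer of
$$(128+256\mathsf d+160\mathsf d^2+32\mathsf d^3+\mathsf d^4)g\qquad\text{or}\qquad-8(16+24\mathsf d+10\mathsf d^2+\mathsf d^3)g.$$
Since $l!$ divides $\mathsf d^lg$, all $\partial^lg(0)$ with $l\ge8$ are divisible by 8, and by 16 if $k\le2$. Moreover $\partial^7g(0)=-(7\cdot3^k+35\cdot2^k+21)$ is even.

The same holds for the function equal to $((x-1)/2)^k$ at odd integers and to 0 at even ones, for which $\partial^7g(0)=3^k+21\cdot2^k+35$. With (6.6), we conclude that all power sums of the $\alpha_i$ and of the $\alpha_i'$ are divisible by 8, and that the first two are divisible by 16.

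Let $2^le_l$ be the $l$th coefficient of $G_0$ or $G_1$. By Newton's identities, $le_l$ is divisible by 8, and by 16 for $l\le2$. Put $k=a+b+1$. Euler's relation for the weighted homogeneous polynomial $E=2^{-k}S_{ab}$ reads $kE=\sum_lle_l\,\partial E/\partial e_l$. Hence $v(S_{ab})\ge k+(3-v(k))^+$, and also $v(S_{ab})\ge5$. The first bound is at least $4\lfloor a/4\rfloor+4\lfloor b/4\rfloor+4$. We have thus shown that, for $r\ge7$,
$$v(S_{ab})\ge\psi(a)+\psi(b),\qquad\psi(a)=\begin{cases}5/2&a\le3,\\4\lfloor a/4\rfloor+3/2&a\ge4.\end{cases}\tag{6.7}$$

## 7. Chains whose length is a multiple of 256

Let $r\ge7$. We shall find a multiple $j$ of 8 at which $\tau(j)$ and $\tau(j+4)$ have moderate valuations. Anisotropy will then prevent $\tau(j+1)$ from being as divisible as (5.6) demands.

### 7.1. The choice of $j$

Work on the disc $v(j)\ge1+s$, with $s=1/2$ or $s=1$. Write $q_a=\lfloor a/4\rfloor$. On this disc,
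$$\operatorname{val}Y_a=-(2-2s)q_a-2v(q_a!),$$
which is nonincreasing in $a$. From $Z_a=j^2Y_a/(j^2-a^2)$, one sees that $Z_a$ and $aZ_a/j$ both have valuation at least $\operatorname{val}Y_a$. By (4.5), a mixed entry therefore has valuation at least $1+s+\operatorname{val}Y_a+\operatorname{val}Y_b$. For the pure entries, use $v(a+b+1)\le2+\sigma(q_a)+\sigma(q_b)$. In both cases we may take
$$\omega''(a)=s+\operatorname{val}Y_a-\sigma(q_a).$$
With $\omega'=\psi$, the total weight in (4.9) is $5/2+s$ if $q_a=0$, and $3/2+s+2sq_a+\sigma(q_a)$ otherwise. For $s=1/2$ it is at least $3+q_a$. There are eight indices for each value of $q_a$, so
$$\operatorname{val}\tau\ge-\frac W2,\qquad W=16\sum_{q\ge0}(r-6-2q)^+.\tag{7.1}$$
One has $W=16$ for $r=7$, $W=32$ for $r=8$, and $W\le4(r-5)^2$ in general. In all cases $W\le N/8$.

Since $\tau(0)=1$, Weierstrass preparation gives
$$\sum_\xi\big(v(\xi)-\tfrac32\big)\le\frac W2,\qquad v(\tau(j))=\sum_\xi v(1-j/\xi),\tag{7.2}$$
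where $\xi$ runs over the zeros with $v(\xi)\ge3/2$. For $r=7$, the choice $s=1$ gives $\operatorname{val}\tau\ge0$. In that case there is no zero with $v(\xi)>2$, and $\tau(j)$ is a unit whenever $8\mid j$.

Form a multiset $\mathcal Z$ consisting of $\xi-4$ for each zero with $v(\xi)=2$, and of three copies of each zero with $v(\xi)\ge3$. By (7.2), it has at most $W$ elements. For $j\in\{0,8,\dots,N-8\}$, put
$$t=v(\tau(j)),\qquad t'=v(\tau(j+4)).$$
Then (7.2) yields
$$3t+t'\le\sum_{\zeta\in\mathcal Z}\big(v(\zeta-j)-2\big),\qquad3t\le\sum_{\zeta\in\mathcal Z}\big(v(\zeta-j)-3\big)^+.\tag{7.3}$$

Let $k_i$ be the number of $\zeta\in\mathcal Z$ with $v(\zeta-j)>i$. It depends only on $j$ modulo $2^{i+1}$. We may choose the binary digits of $j$ successively so that $k_i\le k_{i-1}/2$ for $3\le i\le r-1$. Then $k_i\le2^{2-i}W$, and in particular $k_{r-1}\le1$.

We want in addition $v(\zeta-j)\le r$ for all $\zeta$. This holds if some such choice gives $k_{r-1}=0$. If none does, then $\#\mathcal Z=N/8$ and every halving is exact. Every $j$ is then admissible and has $k_{r-1}=1$. The element counted for $j=0$ is not repeated, so it is of the form $\xi-4$. As $\tau$ is even, the element counted for $j=N-8$ is $-\xi-4$. One of $v(\xi-4)$ and $v(\xi-4+N)$ is at most $r$, so one of these two values of $j$ will do.

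For this $j$, the sums in (7.3) are at most $\sum_{i=2}^{r-1}k_i$ and $\sum_{i=3}^{r-1}k_i$. We have obtained $j$ such that
$$3t+t'\le2W,\qquad3t\le W,\qquad t=0\ \text{ if }r=7.\tag{7.4}$$

### 7.2. A bound on minors

For $i,l<N$, formula (4.3) can be written as
$$L(p_iP_l)=\frac{\eta_ic_l^+}{c_i^+}A_{il},\qquad A_{il}=\delta_{il}-\frac{2i+1}m\,S_\Phi(F_i^-,F_l^+).\tag{7.5}$$
Expand the inverse Cauchy matrix of Section 4.2 about its block diagonal part. This shows that $S_\Phi$ acts on Taylor coefficients at 0 and 1 through the matrix
$$\sum_{k\ge0}\big(SK(0)^{\top}/m\big)^kS.$$
As $K(0)/m$ is integral and $\psi>0$, this matrix also satisfies (6.7).

By (4.2) and the reflection formula, the $a$th Taylor coefficient of $F_i^\pm$ at either point has valuation at least $\sigma(a)$. The Cauchy–Binet formula then shows that *every minor of $A$ has valuation at least $-\beta$*, where
$$\beta=2\sum_{a\ge0}\big(r-2\psi(a)-2\sigma(a)\big)^+.\tag{7.6}$$
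Here $\beta=4$ for $r=7$ and $\beta=10$ for $r=8$. Since $2\psi(a)+2\sigma(a)\ge5+a$, one always has $4\le\beta\le(r-5)(r-4)$.

Pass to the variable $X=2x$. By the recurrence with coefficients (4.1), $2^iP_i$ is monic in $\mathbb Z_2[X]$, and hence so is $2^ip_i$. From (7.5) and (4.2),
$$\big|L(2^ip_i\cdot2^lP_l)\big|=|m\,i!\,l!|\,|A_{il}|.$$

Take $j$ as in (7.4), and let $\Pi$ be the orthogonal projection onto $\mathcal P_j^\perp$. Put
$$g_i=\Pi X^{j+i}\quad(0\le i\le3),\qquad u=|m|\,|j!|^2,\qquad\rho=2^{\beta+t}.$$
The leading minor of size $j$ of $A$ is $\tau(j)$, and the entries of its Schur complement are ratios of minors. The changes of basis to the powers of $X$ are unitriangular over $\mathbb Z_2$. Therefore
$$\|g_i\|^2\le u\rho.\tag{7.7}$$

Let $\gamma_i$ be the coefficient of $X^{j-1}$ in $(1-\Pi)X^{j+i}$, with $\gamma_i=0$ if $j=0$. For $l\ge j>0$, Cramer's rule bounds the corresponding coefficient of $(1-\Pi)2^lP_l$ by $|l!/(j-1)!|\,\rho\le\rho/8$. Hence
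$$|\gamma_i|\le\Gamma:=\max(1,\rho/8)\le2^{\beta+t^+-3}.\tag{7.8}$$

Finally, $|4^i\eta_i|=|m|\,|i!|^2$ and $8\mid j$. Using (5.6), we obtain
$$\delta:=\frac{\|g_0\|^2}u=\Big|\frac{\tau(j+1)}{\tau(j)}\Big|\le2^{t-V},\qquad\big|\det\big(L(g_ig_l)\big)\big|=2^{t-t'-4}u^4.\tag{7.9}$$

### 7.3. The contradiction

The operator $\Pi X$ is self-adjoint on $\mathcal P_j^\perp$ and sends $g_i$ to $g_{i+1}-\gamma_ig_0$. The vectors $w_i=(\Pi X)^ig_0$, for $0\le i\le3$, are thus related to the $g_i$ by a unitriangular matrix, and (2.4) applies to them. Moreover,
$$g_3=w_3+\gamma_0w_2+\gamma_1w_1+\gamma_2w_0.$$
With (7.7) and (7.8), this gives
$$\lambda^3\le\max\big(\sqrt{\rho/\delta},\ 2\Gamma\lambda^2,\ 2\Gamma\lambda,\ \Gamma\big),\qquad\text{whence}\qquad\lambda^6\le\max\big(\rho/\delta,\ (2\Gamma)^6\big).$$

Compute the Gram determinant in (7.9) in the basis $w_0,w_1,w_2,g_3$. By (2.3) and (2.4),
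$$2^{t-t'-4}\le16\,u^{-4}\|w_0\|^2\|w_1\|^2\|w_2\|^2\|g_3\|^2\le2^8\delta^3\lambda^6\rho\le\max\big(2^8\delta^2\rho^2,\ 2^{14}\delta^3\Gamma^6\rho\big).$$
Taking logarithms, at least one of the following inequalities must hold:
$$2V\le12+2\beta+(3t+t'),\qquad3V\le7\beta+(3t+t')+6t^+.\tag{7.10}$$

We bound the right sides by (7.4) and use the values of $V$ from Section 5. In the last row, $k=r-5\ge4$.

| $r$ | $2V$ | first right side | $3V$ | second right side |
|---|---|---|---|---|
| $7$ | $56$ | $\le52$ | $84$ | $\le60$ |
| $8$ | $138$ | $\le96$ | $207$ | $\le198$ |
| $\ge9$ | $\ge18k^2$ | $\le10k^2+2k+12$ | $\ge27k^2$ | $\le23k^2+7k$ |

Both inequalities in (7.10) fail in every case. This excludes $r\ge7$ and completes the proof of the theorem.

## 8. Conclusion

We have shown that no $XX$ chain with four or more sites and commensurate couplings has PST between its ends, whatever the magnetic fields and the transfer time. This proves the conjecture of [4] for all lengths. It also extends the theorem of [3] from equal couplings to commensurate ones.

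The proof uses only the square classes of the $J_k^2$ in $\mathbb Q_2$. It therefore shows that the number field generated by the ratios of the couplings has no embedding in $\mathbb Q_2$. For instance, these ratios cannot all lie in $\mathbb Q(\sqrt{17})$. It would be interesting to know how small the degree of this field can be as the length of the chain grows.

## References

[1] S. Bose, Quantum communication through an unmodulated spin chain, *Phys. Rev. Lett.* **91** (2003) 207901.

[2] M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Perfect state transfer in quantum spin networks, *Phys. Rev. Lett.* **92** (2004) 187902.

[3] M. Kempton, G. Lippner and S.-T. Yau, Perfect state transfer on graphs with a potential, *Quantum Inf. Comput.* **17** (2017) 303.

[4] S. Kirkland, D. McLaren, R. Pereira, S. Plosker and X. Zhang, Perfect quantum state transfer in weighted paths with potentials (loops) using orthogonal polynomials, arXiv:1708.03283.

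[5] A. Kay, The limits of quantum state transfer for field-free Heisenberg chains, arXiv:1906.06223.

[6] A. Kay, Perfect, efficient, state transfer and its application as a constructive tool, *Int. J. Quantum Inf.* **8** (2010) 641.

[7] L. Vinet and A. Zhedanov, How to construct spin chains with perfect state transfer, *Phys. Rev. A* **85** (2012) 012323.

[8] V. X. Genest, L. Vinet and A. Zhedanov, Quantum spin chains with fractional revival, *Ann. Phys.* **371** (2016) 348.

[9] A. Cantoni and P. Butler, Eigenvalues and eigenvectors of symmetric centrosymmetric matrices, *Linear Algebra Appl.* **13** (1976) 275.

[10] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[11] G. A. Baker and P. Graves-Morris, *Padé Approximants*, 2nd ed., Cambridge University Press, 1996.

[12] Y. V. Fyodorov and E. Strahov, An exact formula for general spectral correlation function of random Hermitian matrices, arXiv:math-ph/0204051.

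[13] A. Borodin and E. Strahov, Averages of characteristic polynomials in random matrix theory, arXiv:math-ph/0407065.

[14] A. M. Robert, *A Course in p-adic Analysis*, Springer, 2000.
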